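\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\KM}{\textnormal{KM}}
\newcommand{\CC}{\textnormal{CC}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\mo}{\vartriangleleft}
\newcommand{\K}{\mathfrak K}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Ultrapowers of Kelley--Morse set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ultrapower of a model of Kelley--Morse set theory by one of
its normal measures need not satisfy Kelley--Morse set theory. This answers a
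question of Gitman, Hamkins, and Johnstone. The proof uses a relation on ideals resembling Goldberg's
internal relation. We attach a model to each ideal and prove that an
ultrapower of this model satisfies Kelley--Morse set theory exactly when the
ideal is internal to the ultrafilter.
\end{abstract}

\section{Introduction}
This paper is about how much of Kelley--Morse set theory (\(\KM\)) survives in
an ultrapower. Gitman, Hamkins, and Johnstone \cite{GHJ} discovered that \(\KM\)
does not prove {\L}o\'s's theorem for formulas with class quantifiers. They
built a model of \(\KM\) with a normal measure whose ultrapower embedding is not
elementary. Their ultrapower is nevertheless a model of \(\KM\), and they asked
whether this always happens, suspecting that it does not
\cite[Question 28]{GHJ}. We confirm their suspicion, starting from a Mahlo
cardinal above a measurable cardinal.

The answer is governed by a generalization of the Mitchell order, similar to
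Goldberg's internal relation \cite{Internal}. For every normal measure \(U\), we
construct a model of \(\KM\) whose ultrapower by a normal measure \(W\) on the
same cardinal satisfies \(\KM\) if and only if \(U\mo W\). In particular, its
ultrapower by \(U\) does not satisfy \(\KM\). We give a model in which every
nontrivial wellfounded ultrapower violates \(\KM\), and for each cardinal
\(\theta\), a model in which exactly the \(\theta\)-closed ultrapowers satisfy
it. In all of these counterexamples the ultrapower already violates
\(\Sigma^1_1\)-separation. By contrast, G\"odel--Bernays set theory and
elementary transfinite recursion are always preserved.

\section{Internal ideals}
In this section we work in ZFC. If \(U\) is a countably complete ultrafilter,
\(j_U:V\to M_U\) denotes its ultrapower embedding and \(U^*\) its dual ideal. By
an {\it ideal} we mean a nonempty family of sets that is closed under subsets
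and finite unions.

\begin{defn}\label{InternalDefn}
Suppose \(J\) is an ideal and \(U\) is a countably complete ultrafilter. Let
\[J^U=\{a\in M_U : a\subseteq j_U(A)\text{ for some }A\in J\}.\]
We say \(J\) is {\it internal to \(U\)} if \(J^U\in M_U\).
\end{defn}

Recall that the Mitchell order is defined by \(W\mo U\) if \(W\in M_U\). Goldberg
\cite{Internal} replaces this with the requirement that the pushforward of
\(W\), the \(M_U\)-ultrafilter generated by the sets \(j_U[B]\) for \(B\in W\),
belong to \(M_U\). Definition~\ref{InternalDefn} applied to \(W^*\) makes the
same requirement of the filter generated by the sets \(j_U(B)\). We start with
three examples.

\begin{lma}\label{Examples}
Suppose \(U\) is a countably complete ultrafilter and \(\theta\) is an infinite
cardinal.
\begin{enumerate}
\item[(1)] If \(M_U\) is closed under \(\theta\)-sequences, every ideal of
cardinality at most \(\theta\) is internal to \(U\).
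\item[(2)] The ideal \([\theta]^{<\omega}\) is internal to \(U\) if and only if
\(M_U\) is closed under \(\theta\)-sequences.
\item[(3)] The ideal \(J\) of bounded subsets of \(\theta\) is internal to \(U\).
Moreover \(J^U=j_U(J)\) if and only if \(\sup j_U[\theta]=j_U(\theta)\).
\end{enumerate}
\begin{proof}
For (1), if \(|J|\leq\theta\) then \(j_U[J]\in M_U\), and \(J^U\) is definable in
\(M_U\) from \(j_U[J]\).

One direction of (2) follows from (1). For the other, the union of
\(([\theta]^{<\omega})^U\) is \(j_U[\theta]\). An ultrapower containing
\(j_U[\theta]\) is closed under \(\theta\)-sequences \cite[22.4]{Kanamori}.

For (3), \(J^U\) consists of the bounded subsets of \(\sup j_U[\theta]\) that lie
in \(M_U\), while \(j_U(J)\) consists of the bounded subsets of \(j_U(\theta)\)
that lie in \(M_U\).
\end{proof}
\end{lma}

\subsection{Normal measures}
On the normal measures on a fixed cardinal, we recover the Mitchell order.

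\begin{prp}\label{Normal}
Suppose \(U\) and \(W\) are normal measures on \(\delta\). Then \(U^*\) is
internal to \(W\) if and only if \(U\mo W\). In either case
\((U^*)^W\neq j_W(U^*)\).
\begin{proof}
Let \(j=j_W\), and let
\[F=\{a\in M_W : j(B)\subseteq a\subseteq j(\delta)\text{ for some }B\in U\}\]
be the filter dual to \((U^*)^W\). Since \(j(B)\cap\delta=B\) for all
\(B\subseteq\delta\), we have \(U=\{a\cap\delta : a\in F\}\). So if \(F\in M_W\),
then \(U\mo W\). It also follows that \(j(\delta)\setminus\delta\) belongs to
\(j(U)\) and not to \(F\), which gives the final assertion.

Now assume \(U\mo W\). Then \(U\neq W\), so we can fix \(B'\in U\setminus W\). To
show \(F\in M_W\), it is enough to prove
\begin{equation}\label{NormalFilter}
F=\{a\in j(U) : a\cap\delta\in U\}.
\end{equation}
The inclusion from left to right is clear. Suppose \(a\in j(U)\) and
\(a\cap\delta\in U\). Write \(a=j(f)(\delta)\) where \(f:\delta\to U\). Let
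\[B=\{\alpha\in a\cap B' : \alpha\in f(i)\text{ for all }i<\alpha\}.\]
By normality, \(B\in U\). We check that every \(\alpha\in j(B)\) belongs to
\(a\). If \(\alpha<\delta\), then \(\alpha\in B\subseteq a\). The case
\(\alpha=\delta\) does not occur, since \(B\notin W\). If \(\alpha>\delta\), then
\(\alpha\in j(f)(i)\) for all \(i<\alpha\), and so
\(\alpha\in j(f)(\delta)=a\). Thus \(a\in F\), which proves
\eqref{NormalFilter}.
\end{proof}
\end{prp}

\subsection{Wellfoundedness}
An ultrafilter \(U\) is {\it discontinuous} at a limit ordinal \(\theta\) if
\(\sup j_U[\theta]<j_U(\theta)\). Goldberg \cite{Internal} proves that the
internal relation is wellfounded on extenders discontinuous at \(\theta\), by
showing that the pointed models \((M_U,\sup j_U[\theta])\) descend along it. The
same ordinals give a descent for our relation. Here the larger ultrapower
contains only a filter, so there is no internal embedding with which to compare
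the two models, and we carry out the descent on the underlying sets instead.
This step is close to Goldberg's treatment of the Ketonen order on filters
\cite{Even}.

\begin{thm}\label{Descent}
Suppose \(\theta\) is a limit ordinal. There is no sequence
\(\langle U_n : n<\omega\rangle\) of countably complete ultrafilters
discontinuous at \(\theta\) such that \(U_{n+1}^*\) is internal to \(U_n\) for
all \(n<\omega\).
\begin{proof}
Suppose there is such a sequence. Let \(I_n\) be the underlying set of \(U_n\)
and let \(j_n:V\to M_n\) be its ultrapower embedding. By discontinuity, there
are functions \(g_n:I_n\to\theta\) with \([g_n]_{U_n}=\sup j_n[\theta]\). Let
\[P_n=\{y\in j_n(I_{n+1}) : j_n(g_{n+1})(y)<\sup j_n[\theta]\}.\]
Then \(P_n\in M_n\) and \(j_n[I_{n+1}]\subseteq P_n\). Let
\[F_n=\{a\in M_n : j_n(B)\cap P_n\subseteq a\subseteq j_n(I_{n+1})
\text{ for some }B\in U_{n+1}\}.\]
A subset \(a\) of \(j_n(I_{n+1})\) in \(M_n\) belongs to \(F_n\) just in case
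\(P_n\setminus a\in (U_{n+1}^*)^{U_n}\). Therefore \(F_n\in M_n\). The filter
\(F_n\) is proper because \(j_n[B]\subseteq j_n(B)\cap P_n\), and it is countably
complete because \(U_{n+1}\) is.

Let \(\langle F_{n,x} : x\in I_n\rangle\) represent \(F_n\) in \(M_n\). By
{\L}o\'s's theorem, there is a set \(B^0_n\in U_n\) such that for all
\(x\in B^0_n\), \(F_{n,x}\) is a countably complete proper filter on \(I_{n+1}\)
and
\begin{equation}\label{Below}
\{y\in I_{n+1} : g_{n+1}(y)<g_n(x)\}\in F_{n,x}.
\end{equation}
Moreover, if \(B\in U_{n+1}\) then \(j_n(B)\in F_n\), so \(B\in F_{n,x}\) for
\(U_n\)-almost all \(x\). Define by recursion on \(k\), for all \(n\) at once,
\[B^{k+1}_n=\{x\in B^k_n : B^k_{n+1}\in F_{n,x}\}.\]
By induction, \(B^k_n\in U_n\) for all \(k\) and \(n\). Hence
\(B_n=\bigcap_{k<\omega}B^k_n\) belongs to \(U_n\).

If \(x\in B_n\), then \(B^k_{n+1}\in F_{n,x}\) for every \(k\), and so
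\(B_{n+1}\in F_{n,x}\). By \eqref{Below}, there is some \(y\in B_{n+1}\) with
\(g_{n+1}(y)<g_n(x)\). Starting from any \(x_0\in B_0\), we can therefore choose
\(x_n\in B_n\) so that \(g_0(x_0)>g_1(x_1)>g_2(x_2)>\cdots\). This is
impossible.
\end{proof}
\end{thm}

\begin{cor}\label{Irreflexive}
If \(U\) is a nonprincipal countably complete ultrafilter, then \(U^*\) is not
internal to \(U\).
\begin{proof}
Otherwise the constant sequence with value \(U\) would contradict
Theorem~\ref{Descent}, taking \(\theta\) to be the critical point of \(j_U\).
\end{proof}
\end{cor}

\section{Ultrapowers with classes}
We write GBC for G\"odel--Bernays set theory with global choice. The theory
\(\KM\) is GBC together with class comprehension for all formulas. A formula is
{\it first order} if it has no class quantifiers, and {\it \(\Sigma^1_1\)} if it
has the form \(\exists Y\,\varphi\), where \(Y\) is a class variable and
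\(\varphi\) is first order. Set and class parameters are always allowed. The
scheme of {\it \(\Sigma^1_1\)-separation} asserts that \(\{a\in b : \psi(a)\}\)
is a set whenever \(b\) is a set and \(\psi\) is \(\Sigma^1_1\). It is a
consequence of \(\KM\).

A class \(Y\) codes the classes \(Y_i=\{x : (i,x)\in Y\}\). For an ordinal
\(\gamma\), the class choice scheme \(\CC_\gamma\) consists of the statements
\[\forall i<\gamma\ \exists Y\ \varphi(i,Y)\ \longrightarrow\
\exists Y\ \forall i<\gamma\ \varphi(i,Y_i).\]

All the models we start with have the form \(\K=(V_\Omega,\X)\), where \(\Omega\)
is inaccessible and \(\X\subseteq P(V_\Omega)\), so we state the definition of
the ultrapower for these.

\begin{defn}
Suppose \(\K=(V_\Omega,\X)\) satisfies \(\KM\) and \(U\in V_\Omega\) is a
countably complete ultrafilter on \(I\). For \(Y\in\X\), let
\[[Y]_U=\{[f]_U : f:I\to V_\Omega\text{ and }f(i)\in Y_i
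\text{ for \(U\)-almost all }i\}.\]
The {\it ultrapower of \(\K\) by \(U\)} is the structure
\[\Ult(\K,U)=(V_\Omega\cap M_U,\ \{[Y]_U : Y\in\X\}).\]
Its {\it ultrapower embedding} sends a set \(x\) to \(j_U(x)\) and a class \(Z\)
to \([I\times Z]_U\).
\end{defn}

This is the internal ultrapower considered in \cite{GHJ}, in which a sequence of
classes is used only if it is coded in \(\K\). The usual induction proves
{\L}o\'s's theorem for first order formulas. If \(\K\) satisfies
\(\CC_{|I|}\), the induction also passes through class quantifiers, and then the
ultrapower satisfies \(\KM\). Without any class choice we still have the
following. Here ETR, or {\it elementary transfinite recursion}, asserts that
every first order recursion along a class wellorder has a solution.

\begin{prp}\label{ETR}
If \(\K\) satisfies \(\KM\), then \(\Ult(\K,U)\) satisfies
\(\textnormal{GBC}+\textnormal{ETR}\).
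\begin{proof}
The axioms about sets, extensionality for classes, replacement for a given class
function, and the statement that a given class wellorders the universe are all
first order. So they transfer by {\L}o\'s's theorem. If \(\varphi\) is first
order, then the class defined by \(\varphi(x,[f]_U,[Z]_U)\) in the ultrapower is
\([Y]_U\), where \(Y=\{(i,x) : i\in I\text{ and }\varphi(x,f(i),Z_i)\}\). This
gives GBC.

Consider a recursion along a wellorder \([\Gamma]_U\) with class parameter
\([Z]_U\). In GBC, a class linear order is a wellorder if and only if it has no
descending \(\omega\)-sequence, which is a first order condition. So
\(\Gamma_i\) is a wellorder for almost all \(i\). For each such \(i\), the
corresponding recursion along \(\Gamma_i\) with parameter \(Z_i\) has a solution
in \(\K\), since \(\KM\) proves ETR. This solution is unique. By comprehension in
\(\K\), there is therefore a single class \(Y\) coding all of these solutions.
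Being a solution is first order, so \([Y]_U\) is a solution in the ultrapower.
\end{proof}
\end{prp}

\section{The model associated to an ideal}
For the rest of the paper, \(\Omega\) is a Mahlo cardinal. We will add a family
of generic classes and keep only those classes that depend on a small subfamily,
as in the constructions of \cite{GHJ}. In our models an arbitrary ideal decides
which subfamilies are small. Related failures of {\L}o\'s's theorem occur in ZF
\cite{Spector} and in set theory without the power set axiom \cite{PowerSet}.

\subsection{Adding clubs}
The inaccessible cardinals below \(\Omega\) that are not Mahlo form a stationary
set, since the least inaccessible limit point of a club is never Mahlo. By
Solovay's splitting theorem, we can fix pairwise disjoint stationary sets
\(\vec S=\langle S_\xi : \xi<\Omega\rangle\) consisting of such cardinals. We
arrange that \(\min S_\xi>\xi\).

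\begin{defn}
For \(A\subseteq\Omega\), a condition in \(\PP_A\) is a function \(p\) whose
domain is a subset of \(A\) of cardinality less than \(\Omega\), such that each
\(p(\xi)\) is a nonempty closed bounded subset of \(\Omega\) disjoint from
\(S_\xi\). We set \(q\leq p\) if \(\dom(q)\supseteq\dom(p)\) and \(q(\xi)\) end
extends \(p(\xi)\) for all \(\xi\in\dom(p)\). Let \(\PP=\PP_\Omega\).
\end{defn}

This is a product of the standard posets for adding clubs (see
\cite{AbrahamShelah}), and \(\PP\cong\PP_A\times\PP_{\Omega\setminus A}\). Fix a
\(V\)-generic filter \(G\subseteq\PP\), and let \(G_A=G\cap\PP_A\). The
coordinate \(\xi\) of \(G\) is a club \(C_\xi\subseteq\Omega\) disjoint from
\(S_\xi\).

\begin{lma}\label{Distributive}
Every sequence in \(V[G]\) of fewer than \(\Omega\) elements of \(V\) belongs to
\(V\). In particular, \(V\) and \(V[G]\) have the same \(V_\Omega\), and
\(\Omega\) is inaccessible in \(V[G]\).
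\begin{proof}
Fix an infinite cardinal \(\gamma<\Omega\). The conditions \(p\) such that
\(\gamma\subseteq\dom(p)\) and \(\max p(\xi)>\gamma\) for all \(\xi<\gamma\) form
a dense open set. It suffices to show that every descending sequence of length
at most \(\gamma\) in this set has a lower bound.

Take the union of the sequence in each coordinate. If the union in coordinate
\(\xi\) has no maximum, add its supremum \(\beta\), which has cofinality at most
\(\gamma\). We must check that \(\beta\notin S_\xi\). If \(\beta>\gamma\), then
\(\beta\) is singular. If \(\beta\leq\gamma\), then \(\xi\geq\gamma\), so
\(\beta\leq\xi<\min S_\xi\).
\end{proof}
\end{lma}

\begin{lma}\label{Stationary}
If \(A\) is a bounded subset of \(\Omega\) and \(\xi\in\Omega\setminus A\), then
\(S_\xi\) is stationary in \(V[G_A]\).
\begin{proof}
We may assume \(A\) is nonempty. Say a condition has {\it height \(\beta\)} if its
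domain is \(A\) and all its coordinates have maximum \(\beta\). Suppose
\(p\in\PP_A\) forces that \(\dot C\) is a club in \(\Omega\). For each
\(q\leq p\) and \(\eta<\Omega\), choose \(r(q,\eta)\leq q\) of some height
\(\beta>\eta\) forcing that \(\dot C\) meets the interval \((\eta,\beta)\). This
can be done by first deciding an element of \(\dot C\) above \(\eta\) and then
adding one large successor ordinal to every coordinate in \(A\).

Since \(S_\xi\) is stationary, there is some \(\alpha\in S_\xi\) such that
\(V_\alpha\) contains \(A\) and \(p\) and is closed under \(r\). Since \(\alpha\)
is not Mahlo, there is a club \(D\subseteq\alpha\) containing no inaccessible
cardinals.

We build a descending sequence \(\langle q_i : i\leq\alpha\rangle\) with strictly
increasing heights \(\beta_i\), such that \(q_i\in V_\alpha\) for \(i<\alpha\).
Let \(q_0=r(p,0)\). Let \(q_{i+1}=r(q_i,\eta)\), where \(\eta\) is the least
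element of \(D\) above \(\beta_i\). At a limit stage \(i\), let
\(\beta_i=\sup_{k<i}\beta_k\), take unions in each coordinate, and add
\(\beta_i\) to every coordinate.

The limit stages yield conditions. If \(i<\alpha\), then \(\beta_i<\alpha\) and
\(\beta_i\) is a limit of elements of \(D\), so \(\beta_i\) is not inaccessible.
If \(i=\alpha\), then \(\beta_i=\alpha\in S_\xi\), and \(S_\xi\) is disjoint from
\(S_\zeta\) for all \(\zeta\in A\). The final condition \(q_\alpha\) forces that
\(\dot C\) is unbounded in \(\alpha\), and hence that
\(\alpha\in\dot C\cap S_\xi\).
\end{proof}
\end{lma}

\subsection{The classes}
\begin{defn}
Suppose \(J\in V\) is an ideal of bounded subsets of \(\Omega\). The {\it model
associated to \(J\)} is \(\K_J=(V_\Omega,\X_J)\), where
\[\X_J=\bigcup_{A\in J}\big(P(V_\Omega)\cap V[G_A]\big).\]
\end{defn}

\begin{lma}\label{Model}
The structure \(\K_J\) satisfies \(\KM\). If \(\gamma<\Omega\) and \(J\) is closed
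under unions of \(\gamma\) sets, then \(\K_J\) satisfies \(\CC_\gamma\).
\begin{proof}
By Lemma~\ref{Distributive}, \(V_\Omega\) satisfies replacement for every
function in \(\X_J\). Every subset of \(V_\Omega\) in \(V\) belongs to \(\X_J\),
including a wellorder of \(V_\Omega\) of type \(\Omega\). So to verify \(\KM\),
it remains to prove comprehension.

Consider a formula \(\varphi(x)\) with parameters from \(\K_J\). Since \(J\) is
closed under finite unions, these parameters lie in \(V[G_A]\) for a single
\(A\in J\). Fix \(x\in V_\Omega\). We claim that over \(V[G_A]\), no two
conditions \(p,q\in\PP_{\Omega\setminus A}\) force opposite answers to whether
\(\K_J\vDash\varphi(x)\).

By extending \(p\) and \(q\), we may assume that they have the same domain and
that \(\max p(\xi)=\max q(\xi)\) for each \(\xi\) in this domain. Replacing the
initial segment \(p(\xi)\) by \(q(\xi)\) in each such coordinate is then an
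isomorphism from the conditions below \(p\) onto the conditions below \(q\). This
isomorphism lies in \(V\) and acts on each coordinate separately. Applying it to
a generic filter therefore changes none of the models \(V[G_B]\) for \(B\in J\),
and so it does not change \(\K_J\). This proves the claim.

It follows that \(\K_J\vDash\varphi(x)\) if and only if the empty condition of
\(\PP_{\Omega\setminus A}\) forces this over \(V[G_A]\). Hence
\(\{x\in V_\Omega : \K_J\vDash\varphi(x)\}\) belongs to \(V[G_A]\), and so to
\(\X_J\).

Finally suppose \(J\) is closed under unions of \(\gamma\) sets and
\(\K_J\vDash\forall i<\gamma\ \exists Y\,\varphi(i,Y)\). In \(V[G]\), choose for
each \(i<\gamma\) a set \(A_i\in J\) and a \(\PP_{A_i}\)-name \(\tau_i\in V\) for
a witness. By Lemma~\ref{Distributive}, the sequence
\(\langle A_i,\tau_i : i<\gamma\rangle\) is in \(V\). Thus
\(A=\bigcup_{i<\gamma}A_i\) belongs to \(J\), and the sequence of witnesses
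belongs to \(V[G_A]\).
\end{proof}
\end{lma}

\subsection{The ultrapowers}
In this subsection, \(J\in V\) is an ideal of bounded subsets of \(\Omega\) and
\(U\in V_\Omega\) is a countably complete ultrafilter on \(I\). We write
\(j:V\to M\) for the ultrapower of \(V\) by \(U\), and we compute \(J^U\) in
\(V\). Note that \(j(\Omega)=\Omega\). Let \(N=V_\Omega\cap M\).

Let \(\psi(a)\) be the following \(\Sigma^1_1\) formula in the parameter
\(\vec S\):
\begin{quote}
\(a\) is a set of ordinals, and there is a closed unbounded class of ordinals
that is disjoint from \(S_\xi\) for every \(\xi\in a\).
\end{quote}
In \(\Ult(\K_J,U)\), we interpret \(\psi\) using the image of \(\vec S\). If
{\L}o\'s's theorem held, \(\psi\) would define the image of \(J\) there. It
defines \(J^U\) instead.

\begin{lma}\label{Definable}
The formula \(\psi\) defines \(J\) in \(\K_J\), and it defines \(J^U\) in
\(\Ult(\K_J,U)\).
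\begin{proof}
The first statement is the case of the second in which \(U\) is principal.

Suppose \(a\in J^U\), say \(a\subseteq j(A)\) with \(A\in J\). The set
\(C=\Omega\cap\bigcap_{\xi\in A}C_\xi\) is a club in \(V[G_A]\) that is disjoint
from \(S_\xi\) for all \(\xi\in A\). By {\L}o\'s's theorem for first order
formulas, the image of \(C\) witnesses \(\psi(j(A))\) in the ultrapower. It
therefore also witnesses \(\psi(a)\).

Conversely, suppose \(a=[f]_U\) and \([Y]_U\) witnesses \(\psi(a)\). Fix
\(A\in J\) such that \(Y\in V[G_A]\). For almost all \(i\), \(Y_i\) is a club in
\(\Omega\) that is disjoint from \(S_\xi\) for all \(\xi\in f(i)\). All of these
clubs lie in the one model \(V[G_A]\). By Lemma~\ref{Stationary},
\(f(i)\subseteq A\) for almost all \(i\). Thus \(a\subseteq j(A)\).
\end{proof}
\end{lma}

We next identify the classes of the ultrapower.

\begin{lma}\label{Lift}
The embedding \(j\) extends to an elementary embedding \(j^+:V[G]\to M[H]\),
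where \(H=j^+(G)\) is \(M\)-generic for \(j(\PP)\). The classes of
\(\Ult(\K_J,U)\) are exactly the elements of
\[\bigcup_{a\in J^U}\big(P(N)\cap M[H_a]\big),\]
and its ultrapower embedding is the restriction of \(j^+\).
\begin{proof}
By Lemma~\ref{Distributive}, \(U\) is a countably complete ultrafilter in
\(V[G]\), and every function from \(I\) to \(V\) in \(V[G]\) lies in \(V\). So
the ultrapower embedding \(j^+\) of \(V[G]\) by \(U\) extends \(j\). By
{\L}o\'s's theorem, \(H=j^+(G)\) meets every dense subset of \(j(\PP)\) in \(M\).
Each function on \(I\) in \(V[G]\) has the form \(i\mapsto\tau_i^G\) for a
sequence of names in \(V\), and it represents \(\tau^H\) where
\(\tau=[i\mapsto\tau_i]_U\). So the target of \(j^+\) is \(M[H]\).

For \(Y\in\X_J\), the class \([Y]_U\) is the set represented by
\(i\mapsto Y_i\) in this ultrapower. Fix \(A\in J\). The \(I\)-sequences in
\(V[G_A]\) are those of the form \(i\mapsto\tau_i^{G_A}\) for a sequence of
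\(\PP_A\)-names in \(V\). These sequences of names represent exactly the
\(j(\PP_A)\)-names in \(M\). Hence
\[\{[Y]_U : Y\in P(V_\Omega)\cap V[G_A]\}=P(N)\cap M[H_{j(A)}].\]
The sets \(j(A)\) for \(A\in J\) are cofinal in \(J^U\) under inclusion, and the
lemma follows.
\end{proof}
\end{lma}

\begin{thm}\label{Classification}
Suppose \(J\) is an ideal on an ordinal \(\theta<\Omega\) and \(U\in V_\Omega\) is
a countably complete ultrafilter. Then the following are equivalent:
\begin{enumerate}
\item[(1)] \(\Ult(\K_J,U)\) satisfies \(\KM\).
\item[(2)] \(\Ult(\K_J,U)\) satisfies \(\Sigma^1_1\)-separation.
\item[(3)] \(J\) is internal to \(U\).
\end{enumerate}
Moreover, the ultrapower embedding of \(\K_J\) by \(U\) is elementary if and only
if \(J^U=j_U(J)\).
\begin{proof}
Clearly (1) implies (2). By Lemma~\ref{Definable}, \(J^U\) is the collection of
\(a\in j(P(\theta))\) that satisfy \(\psi\) in the ultrapower. If (2) holds, this
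collection belongs to \(N\), which gives (3).

Assume (3). Then in \(M\), \(J^U\) is an ideal of bounded subsets of the Mahlo
cardinal \(\Omega\). By Lemma~\ref{Lift}, \(\Ult(\K_J,U)\) is the model associated
to \(J^U\), constructed over the ground model \(M\) from the sequence
\(j(\vec S)\) and the generic filter \(H\). Lemma~\ref{Model}, applied over
\(M\), gives (1).

If \(J^U=j(J)\), the same description shows that \(\Ult(\K_J,U)=j^+(\K_J)\). The
ultrapower embedding is then elementary because \(j^+\) is. Conversely, suppose
the ultrapower embedding is elementary. Since \(\psi\) defines the set \(J\) in
\(\K_J\), it defines \(j(J)\) in the ultrapower. By Lemma~\ref{Definable},
\(j(J)=J^U\).
\end{proof}
\end{thm}

\section{The question of Gitman, Hamkins, and Johnstone}
Every ultrafilter in \(V_\Omega\) is isomorphic to one on an ordinal below
\(\Omega\). The following theorem therefore shows that every nonprincipal
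countably complete ultrafilter in \(V_\Omega\) gives a counterexample over a
suitable collection of classes.

\begin{thm}\label{Main}
Suppose \(\delta\) is an uncountable cardinal and \(U\) is a nonprincipal
\(\delta\)-complete ultrafilter on an ordinal below \(\Omega\). Then
\(\K_{U^*}\) satisfies \(\KM\) and \(\CC_\gamma\) for every \(\gamma<\delta\), but
\(\Ult(\K_{U^*},U)\) does not satisfy \(\Sigma^1_1\)-separation.
\begin{proof}
The ideal \(U^*\) is closed under unions of fewer than \(\delta\) sets, so the
first part follows from Lemma~\ref{Model}. By Corollary~\ref{Irreflexive},
\(U^*\) is not internal to \(U\). Now apply Theorem~\ref{Classification}.
\end{proof}
\end{thm}

Taking \(U\) to be a normal measure on \(\delta\) answers Question 28 of
\cite{GHJ} negatively. In this case the amount of class choice in
Theorem~\ref{Main} cannot be increased to \(\CC_\delta\), since \(\CC_\delta\)
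makes the ultrapower embedding elementary. We can also say exactly which normal
measures on \(\delta\) preserve \(\KM\) over this model.

\begin{thm}\label{Mitchell}
Suppose \(U\) and \(W\) are normal measures on a cardinal \(\delta<\Omega\). Then
\(\Ult(\K_{U^*},W)\) satisfies \(\KM\) if and only if \(U\mo W\). The ultrapower
embedding is not elementary in either case.
\begin{proof}
Combine Proposition~\ref{Normal} and Theorem~\ref{Classification}.
\end{proof}
\end{thm}

The examples of Lemma~\ref{Examples} translate in the same way. The second part
of the next corollary is the behavior found in \cite{GHJ}.

\begin{cor}
Suppose \(\theta<\Omega\) is an infinite cardinal and \(U\in V_\Omega\) is a
countably complete ultrafilter.
\begin{enumerate}
\item[(1)] If \(J=[\theta]^{<\omega}\), then \(\Ult(\K_J,U)\) satisfies \(\KM\) if
and only if \(M_U\) is closed under \(\theta\)-sequences.
\item[(2)] If \(J\) is the ideal of bounded subsets of \(\theta\), then
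\(\Ult(\K_J,U)\) satisfies \(\KM\). The ultrapower embedding fails to be
elementary exactly when \(U\) is discontinuous at \(\theta\).\qed
\end{enumerate}
\end{cor}

By using an ideal that covers all of \(\Omega\), we obtain one model that works
for all ultrafilters.

\begin{thm}\label{Everywhere}
Suppose the least measurable cardinal \(\delta\) is below \(\Omega\), and let
\(J=[\Omega]^{<\delta}\). Then \(\K_J\) satisfies \(\KM\) and \(\CC_\gamma\) for
every \(\gamma<\delta\). For every nonprincipal countably complete ultrafilter
\(U\) of \(\K_J\), \(\Sigma^1_1\)-separation fails in \(\Ult(\K_J,U)\).
\begin{proof}
The first assertion follows from Lemma~\ref{Model}. Fix \(U\). For \(A\in J\) we
have \(j_U(A)=j_U[A]\), since \(U\) is \(\delta\)-complete. So by
Lemma~\ref{Definable}, an ordinal \(\alpha\) of the ultrapower satisfies
\(\psi(\{\alpha\})\) if and only if \(\alpha\in j_U[\Omega]\).

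Let \(\theta=|U^*|\), which is less than \(\Omega\). If the ultrapower satisfied
\(\Sigma^1_1\)-separation, then \(j_U[\theta]=j_U[\Omega]\cap j_U(\theta)\) would
belong to \(M_U\). Then \(M_U\) would be closed under \(\theta\)-sequences, and by
Lemma~\ref{Examples}, \(U^*\) would be internal to \(U\). This contradicts
Corollary~\ref{Irreflexive}.
\end{proof}
\end{thm}

Finally, we consider two ultrafilters, each applied to the model associated to
the other. A theorem of Blass states that \(j_U[W]\) generates \(j_U(W)\) if and
only if the filter \(U\times W\) generated by the rectangles \(A\times B\), for
\(A\in U\) and \(B\in W\), is an ultrafilter. (A proof appears in
\cite[Section 3]{Combinatorial}.)

\begin{cor}
Suppose \(U\) and \(W\) are countably complete ultrafilters on ordinals below
\(\Omega\).
\begin{enumerate}
\item[(1)] The ultrapower embedding of \(\K_{W^*}\) by \(U\) is elementary if and
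only if the ultrapower embedding of \(\K_{U^*}\) by \(W\) is elementary.
\item[(2)] If \(\Ult(\K_{W^*},U)\) and \(\Ult(\K_{U^*},W)\) both satisfy \(\KM\),
then there is no limit ordinal at which \(U\) and \(W\) are both discontinuous.
\end{enumerate}
\begin{proof}
By Theorem~\ref{Classification} and Blass's theorem, each of the two conditions in
(1) says that \(U\times W\) is an ultrafilter. Under the hypothesis of (2),
\(W^*\) is internal to \(U\) and \(U^*\) is internal to \(W\). Now apply
Theorem~\ref{Descent} to the sequence \(U,W,U,W,\dots\).
\end{proof}
\end{cor}

\section{Questions}
Proposition~\ref{ETR} and Theorem~\ref{Main} leave room between ETR and
\(\Sigma^1_1\)-separation.

\begin{qst}
Must the ultrapower of a model of \(\KM\) by a normal measure satisfy
\(\Delta^1_1\)-comprehension? Can it satisfy separation for all formulas and still
fail to satisfy \(\KM\)?
\end{qst}

By Proposition~\ref{Normal}, our relation agrees with the Mitchell order on the
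normal measures on a cardinal. We do not know how it compares with Goldberg's
relation in general.

\begin{qst}
Suppose \(U\) and \(W\) are countably complete ultrafilters and \(W^*\) is
internal to \(U\). Must \(j_W\restriction x\) belong to \(M_U\) for all
\(x\in M_U\)?
\end{qst}

\end{document}
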